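\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\conv{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Revisiting facets in $4$-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klee and Wolfe conjectured that any two vertices of a convex polytope are joined by an edge path that never returns to a facet it has left. This is true up to dimension three (Barnette, 1969), and the spindles of Santos (2012) refute it from dimension five on. Using pairs of geodesic maps, in the way Matschke, Santos and Weibel do for prismatoids, we decide the remaining dimension:
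\begin{itemize}
\item Some $4$-polytope has two vertices that no non-revisiting path joins. So the conjecture holds for all $d$-polytopes if and only if $d\le 3$.
\item For arbitrarily large $n$ there is a $4$-polytope with $n$ facets and two vertices such that every path between them revisits $\Omega(n)$ facets.
\end{itemize}
These two vertices are the only non-simple ones. The restriction of the conjecture to simple $4$-polytopes remains open.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 52B05, 52B11, 90C05
\end{abstract}

\section{Introduction}

\paragraph*{The non-revisiting conjecture.}
An edge path $v_0,\dots,v_l$ in a polytope \emph{revisits} a facet if the indices $i$ for which $v_i$ lies in that facet do not form an interval. A path that revisits no facet is called \emph{non-revisiting}, or a \emph{$W_v$ path}. In the 1960s Klee and Wolfe conjectured that any two vertices of a polytope are joined by such a path~\cite{Klee}. A non-revisiting path in a $d$-polytope with $n$ facets has at most $n-d$ edges, and Klee and Walkup~\cite{KW} showed that, taken over all dimensions, the conjecture for simple polytopes is equivalent to the Hirsch Conjecture. See~\cite{KK,KS} for the history.

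Barnette~\cite{Barnette} proved the conjecture for all $3$-polytopes, simple or not. Adiprasito and Benedetti~\cite{AB} proved it in every dimension for the polars of flag polytopes. In dimension four, Mani and Walkup~\cite{MW} found counter-examples among topological $3$-spheres, but Altshuler~\cite{Altshuler} showed that they are not polytopal. The recent progress on diameters, including a reported disproof of the polynomial Hirsch Conjecture (see the account in~\cite{CW}), concerns higher dimensions. To our knowledge the case of convex $4$-polytopes has stayed open.

\paragraph*{Spindles and pairs of geodesic maps.}
A \emph{spindle} is a polytope with two vertices $u,v$ such that each facet contains exactly one of them. Spindles are the polars of prismatoids. Along a non-revisiting path from $u$ to $v$, each change of edge leaves a facet through $u$. So the intersection of the facets that contain $u$ and the current edge grows strictly, and the path has at most $d$ edges. Santos' $5$-spindle with $u$ and $v$ at distance six~\cite{Santos} is therefore a counter-example in dimension five. This approach stops there: Santos, Stephen and Thomas~\cite{SST} proved that in a $4$-spindle the distance is at most four.

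Following~\cite{Santos}, Matschke, Santos and Weibel~\cite{MSW} encode a prismatoid by the normal fans of its bases, seen as two geodesic maps on a sphere. They obtain unbounded width in dimension five from two copies of one map, stretched in different directions and placed crosswise. A path that starts at a vertex of one map must then cross many thin cells before it can reach a vertex of the other. (Linear width was later obtained in~\cite{Drums}.)

We use this idea one dimension lower. By~\cite{SST}, two maps on $S^2$ always leave some short passages. We arrange for all of them to lie along four segments, and we cover these segments with a third family of facets, containing neither $u$ nor $v$. A path that uses a passage must then cross many of the new facets twice.

Let $X,Y,Z\subset\R^3$ be finite sets with support functions $f,g,k$, and suppose that the origin is interior to $\conv X$ and to $\conv Y$. Put $m:=(f+g)/2$ and
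\[
P(X,Y,Z):=\{(x,t)\in\R^3\times\R:\ f(x)+t\le 1,\ \ g(x)-t\le 1,\ \ k(x)\le 1\}.
\]
This is a $4$-polytope with vertices $u:=(0,1)$ and $v:=(0,-1)$. Let $\G^+$ and $\G^-$ be the normal fans of $\conv X$ and $\conv Y$, intersected with $S^2$. By \emph{cells} we mean their closed $2$-cells. The cells of $\G^+$ correspond to the facets through $u$, and those of $\G^-$ to the facets through $v$.

We identify a non-zero $x$ with its direction in $S^2$. A \emph{maximizer} of $x$ in a finite set is a point of the set at which $\ip{\cdot}{x}$ is largest. Define the closed sets of directions
\[
D:=\{k\ge m\},\qquad \Sigma:=\{m\ge k\}.
\]
Call a point of the polytope \emph{upper} if $f(x)+t=1$ and \emph{lower} if $g(x)-t=1$. An upper point with $x\neq0$ lies on the facet of every cell of $\G^+$ that contains $x$, and likewise for lower points and $\G^-$.

\begin{proposition}\label{prop:paths}
Suppose that no direction in $D$ has three maximizers in $Z$. Take an edge path from $u$ to $v$ that meets these vertices only at its ends and revisits $r$ facets. Let $\gamma$ be the curve left after deleting its first and last edges.
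\begin{enumerate}
\item Each point $(x,t)$ of $\gamma$ has $\max\{m(x),k(x)\}=1$ and is upper or lower. It is both exactly when $x\in\Sigma$.
\item The first point of $\gamma$ is upper, and its direction has at least three maximizers in $X$. If it has $r_0$ of them, then $\gamma$ meets at most $r+r_0$ of the facets through $u$. The same holds for the last point, with ``lower'', $Y$ and $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each element of $X$, $Y$ or $Z$ contributes a linear inequality, and at least three are tight on the relative interior of any edge. Consider an edge of $\gamma$. If all its tight inequalities came from $X$, or all from $Y$, it would contain $u$ or $v$. If all came from $Z$, there would be three maximizers in $Z$ at a direction with $k=1>m$. So two types occur. Hence the edge is upper or lower, and $\max\{m,k\}=1$ on it. A point of the polytope is both upper and lower exactly when $m(x)=1$. This gives (1), which is also clear if $\gamma$ is a single vertex.

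The inequalities tight on the first edge come from $X$, and stay tight at its second endpoint. A facet through $u$ that meets $\gamma$ either contains that endpoint or is revisited. This gives (2).
\end{proof}

\paragraph*{Main results.}
The sets $X$, $Y$, $Z$ are constructed in Section~\ref{sec:maps}, and paths are analyzed in Section~\ref{sec:paths}. The outcome is:

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ with the following property. For every large enough $N$ there is a $4$-polytope with at most $32N+4$ facets and two vertices $u,v$ such that every edge path from $u$ to $v$ revisits at least $\kappa N$ facets. All its other vertices are simple.
\end{theorem}

\begin{corollary}\label{cor:dim}
The non-revisiting conjecture holds for all polytopes of dimension $d$ if and only if $d\le3$.
\end{corollary}

Indeed, $d\le 3$ is covered by~\cite{Barnette}. For $d>4$, multiply the polytope of Theorem~\ref{thm:main} by a cube: a path in the product projects to a walk in the first factor, and each revisit of the walk is a revisit of the path.

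The proof uses in an essential way that $u$ and $v$ lie on many facets. It does not give a simple counter-example, and it says nothing about the Hirsch bound in dimension four. Since it uses compactness, it also gives no explicit value for $\kappa$ or for the first admissible $N$.

\section{A pair of maps with four tangencies}\label{sec:maps}

We fix $\eta:=1/10$ and $\omega:=\eta/20$. There are three parameters, chosen in this order: a large integer $N$, a number $L\ge N^2$ that is large in terms of $N$, and a number $\varepsilon>0$ that is small in terms of $N$ and $L$. The notation $o(1)$ refers to $N\to\infty$ with such choices.

\subsection{Two needles, placed crosswise}

For integers $|j|<2N$ let $\rho_j:=\tan(\pi j/4N)$, so that $\rho_{\pm N}=\pm1$. Put $\lambda_j:=N^{-3}$ for $|j|\ne N$ and $\lambda_{\pm N}:=\lambda$, where $\lambda$ is chosen to make $\sum_j\lambda_j=1$. Then $\lambda=1/2-o(1)$, and we assume $\lambda\ge1/3$.

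Consider the Minkowski sum of the segments $[-1,1]\cdot\lambda_j(-\rho_j,1)$ in the $(\alpha,\tau)$-plane. Let $S$ be the set of its $4N$ vertices with $\alpha\ge0$. They form a convex arc from $(0,-1)$ to $(0,1)$, with support function
\[
\varphi(p,q)=\sum_j\lambda_j|q-\rho_jp|\quad(p\ge0),\qquad\qquad \varphi(p,q)=|q|\quad(p\le0).
\]
For $p>0$ the maximizer in $S$ is unique unless $q/p$ is some $\rho_j$, in which case there are two. For $p\le0$ and $q\ne0$ it is unique and is an endpoint of the arc. Since $|\rho_j|=O(N)$, we have
\begin{equation}\label{eq:philimit}
\varphi(p,q)=\max\{p,|q|\}+o(1)
\end{equation}
uniformly on bounded subsets of $\{p\ge0\}$.

Let $X_0$ be the union of the \emph{right arc} and the \emph{left arc}
\[
\{(L+\alpha,\tau,-\tau):(\alpha,\tau)\in S\},\qquad \{(-L-\alpha,\tau,\tau):(\alpha,\tau)\in S\}.
\]
Its convex hull is a long needle with two rounded ends, and its support function is
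\[
f_0(x)=\max\{Lx_1+\varphi(x_1,x_2-x_3),\ -Lx_1+\varphi(-x_1,x_2+x_3)\}.
\]
Let $Y_0$ be the image of $X_0$ under the \emph{swap} $x_1\leftrightarrow x_2$. Both sets are invariant under the group $\K$, of order four, that changes the signs of an even number of coordinates. In particular both convex hulls have the origin in their interior. The group $\K$ permutes the four quadrants of the $(x_1,x_2)$-plane transitively, and it permutes the four endpoints of the arcs of $X_0$ transitively. We single out the endpoint
\[
q_0:=(-L,1,1).
\]

\begin{lemma}\label{lem:oldrays}
No direction has more than three maximizers in $X_0$. Up to $\K$, those with three are given by
\[
x_1>0,\qquad x_2-x_3=\rho_jx_1,\qquad x_2+x_3=\bigl(2L+\varphi(1,\rho_j)\bigr)x_1,
\]
and $q_0$ is one of their maximizers. They tend to $A:=(0,1,1)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Recall that $f_0(x)>0$ for $x\neq 0$. If $x_1=0$, an arc that attains $f_0(x)$ does so at a single point. If $x_1>0$, the same is true of the left arc, and the point is an endpoint. So three maximizers must be two points of the right arc and an endpoint of the left one, which up to $\K$ is $q_0$. The equations say precisely this.
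\end{proof}

Thus on the hemisphere $x_1>0$ the map of $X_0$ is essentially a fan of thin lunes from $A$ to $-A$. They are bounded by level curves of
\[
\theta^+(x):=\arctan\frac{x_2-x_3}{x_1}.
\]
On $x_2>0$ the map of $Y_0$ is a fan of lunes from $B:=(1,0,1)$ to $-B$, bounded by level curves of $\theta^-(x):=\arctan\bigl((x_1-x_3)/x_2\bigr)$. In the quadrant $x_1,x_2>0$ the two fans are transversal except along the segment $AB$. We call $AB$ and its images under $\K$ the four \emph{tangencies}.

\subsection{Coordinates near a tangency}

Let $e:=(1,1,0)$ and $w(x):=x_3-x_1-x_2$. Directions with $\ip{e}{x}>0$ are normalized to $\ip{e}{x}=1$ and written
\[
x=(s,\,1-s,\,1+w).
\]
In this chart $A=(0,0)$, $B=(1,0)$, the swap is $s\mapsto1-s$, and
\begin{equation}\label{eq:theta}
\tan\theta^+=-1-\frac ws,\qquad \tan\theta^-=-1-\frac w{1-s}.
\end{equation}

Let $\bar a=(L+\alpha^*,\tau^*,-\tau^*)$ be the midpoint of the edge of the right arc that corresponds to $\rho_{-N}=-1$. The endpoints of this edge are $\bar a\pm\lambda(1,1,-1)$, and $(\alpha^*,\tau^*)=(1/2,-1/2)+o(1)$. We measure support functions from $\bar a$. Put $F_0:=f_0-\ip{\bar a}{\cdot}$, let $F_R$ be the same function for the right arc alone, and let
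\begin{equation}\label{eq:H}
H(x):=\ip{q_0-\bar a}{x}=2\ip ex+(1+\tau^*)\,w(x)-\Lambda x_1,
\end{equation}
where $\Lambda:=2L+1+\alpha^*-\tau^*\ge 2L$. The image of $H$ under the swap is denoted $H'$, and that of $\bar a$ is denoted $\bar b$. We record four facts.

First, $F_0\ge\max\{|w|/3,\,H\}$ on all of $\R^3$. Second, for $0<s<1$ and $|w|<1$ the only maximizer in the left arc is $q_0$, so that $F_0=\max\{F_R,H\}$. Third, by~\eqref{eq:philimit},
\begin{equation}\label{eq:Phi}
F_R=\Phi(s,w)+o(1),\qquad \Phi(s,w):=\max\Bigl\{\frac{|w|}2,\ -2s-\frac{3w}2\Bigr\},
\end{equation}
uniformly for $0\le s\le1$ and $|w|\le1$. On this range $|w|/2\le\Phi\le3|w|/2$. Fourth, by~\eqref{eq:H}, if $|w|\le6\eta$ then
\begin{equation}\label{eq:steep}
H\le2\eta\ \Longrightarrow\ s>0,\qquad\qquad 0\le H\le 2\eta\ \Longrightarrow\ 0<s=O(1/L).
\end{equation}

The following two subsets of the chart do not depend on the parameters:
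\begin{align*}
\Delta&:=\{(s,w):\ 0\le s\le1,\ \ \Phi(s,w)+\Phi(1-s,w)\le\eta+|w|/8\},\\
E&:=\{(0,w):\ 5\eta/6\le\Phi(0,w)\le11\eta/6\}.
\end{align*}
The set $\Delta$ contains $AB$ and lies in $|w|\le8\eta/7$. At a point $(0,w)\in\Delta$ we have $\Phi(0,w)+3|w|/8\le\eta$ and $|w|\ge\frac23\Phi(0,w)$, hence $\Phi(0,w)\le4\eta/5$. In particular $\Delta\cap E=\emptyset$.

Let $\Delta_1=\Delta,\Delta_2,\Delta_3,\Delta_4$ be the images of $\Delta$ under $\K$. Let $E^+$ be the union of the images of $E$, and $E^-$ the swap of $E^+$. The sets $\Delta$, $E$ and the swap of $E$ lie in the region $x_1,x_2\ge0$, $x_1+x_2>0$, $x_3>0$, whose images under $\K$ are disjoint. So $\Delta_1,\dots,\Delta_4,E^+,E^-$ are six pairwise disjoint compact subsets of $S^2$.

Fix $\delta>0$, independent of $N$, so small that:
\begin{itemize}
\item the closed $\delta$-neighborhoods of the six sets are pairwise disjoint;
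\item the closed $\delta$-neighborhood $U$ of $\Delta$ lies in the chart, with $|w|\le2\eta$;
\item $\Phi(0,w)\le0.81\,\eta$ at all points $(0,w)$ of $U$.
\end{itemize}

\subsection{Extra walls and a third map}

We first put $N$ parallel walls just behind $A$. Let $h_j:=(5/6+j/N)\,\eta$ and
\[
q_j:=q_0+\varepsilon\sum_{i=1}^j(q_0-\bar a-h_ie),\qquad 1\le j\le N.
\]
In the chart,
\begin{equation}\label{eq:children}
\ip{q_j-q_{j-1}}{x}=\varepsilon\,(H-h_j).
\end{equation}
Let $X$ consist of $X_0$ and the images of $q_1,\dots,q_N$ under $\K$, and let $Y$ be the swap of $X$. The \emph{parent} of $q_j$ is $q_0$, and similarly for its images. Each point of $X_0$ is its own parent. As $\varepsilon\to0$, $f$ tends to $f_0$ uniformly on bounded sets. Write
\[
F:=f-\ip{\bar a}{\cdot}\ \ge F_0,\qquad G:=g-\ip{\bar b}{\cdot}.
\]
The function $G$ is the swap of $F$.

Next we cover the segment $AB$ with $2N+1$ strips parallel to it. For $|j|\le N$ define $c_j\in\R^3$ by
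\begin{equation}\label{eq:c}
2\ip{c_j}{x}=\ip{\bar a+\bar b}{x}+\Bigl(\eta-\frac{\omega j^2}{16N^2}\Bigr)\ip ex+\frac{j}{8N}\,w(x).
\end{equation}
These points are fixed by the swap. Let $Z$ consist of their images under $\K$. Then $D$ is the union of the four images of
\[
D_1:=\{x:\ \ip{c_j}{x}\ge m(x)\text{ for some }j\},
\]
and $|X|+|Y|+|Z|\le12N+12N+4(2N+1)=32N+4$.

Call a direction \emph{central} if it is at distance less than $\delta/2$ from $\Delta$ and has $|w|<\omega/N$, $H<5\eta/6$ and $H'<5\eta/6$. Everything we need about $X$, $Y$ and $Z$ is in the next statement.

\begin{lemma}\label{lem:props}
For large $N$ and suitable $L$ and $\varepsilon$, the following hold, together with their images under $\K$ and the swap.
\begin{enumerate}
\item[(a)] Within the part of $S^2$ where $x_1\ge N^{-1/2}$, the angle $\theta^+$ varies by less than $1/N$ on each cell of $\G^+$.
\item[(b)] A direction with at least three maximizers in $X$ has at most six. It is either at distance less than $\delta/2$ from $E^+$, or central up to $\K$.
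\item[(c)] Each direction in $D_1$ is at distance less than $\delta/2$ from $\Delta$, has $H<6\eta/5$, and has at most two maximizers in $Z$, which are among the $c_j$.
\item[(d)] For $1\le j<N$, at each point of $U$ with $H=(h_j+h_{j+1})/2$ the only maximizer in $X$ is $q_j$.
\item[(e)] For $|j|\le N$, at each point of $U$ with $w=\omega j/N$ the only maximizer among $c_{-N},\dots,c_N$ is $c_j$.
\item[(f)] Each point of $U\cap\Sigma$ with $|w|\le\omega$ has $H>9\eta/10$ or $H'>9\eta/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On this compact set $|\tan\theta^+|\le\sqrt{2N}<\rho_{2N-1}$. For large $L$, therefore, all maximizers in $X_0$ belong to the right arc and are not its endpoints. For small $\varepsilon$ they are also the maximizers in $X$. Their cells are bounded by consecutive levels $\theta^+=\pi j/4N$.

(b) Fix $N$ and $L$. Suppose that, along a sequence $\varepsilon\to0$, the same set $T$ of at least three labelled points of $X$ maximizes some direction $x_\varepsilon$, and that $x_\varepsilon\to x$. There are finitely many sets $T$, and the two alternatives in (b) are open conditions. So it is enough to show that $|T|\le6$ and that $x$ satisfies one of them.

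The parents of the points of $T$ maximize $x$ in $X_0$, so there are at most three of them. If there are three, then up to $\K$ the direction $x$ is one of those in Lemma~\ref{lem:oldrays}. It has $s=O(1/L)$, $w=O(N/L)$, $H=F_R=o(1)$ and $H'<0$, so it is central.

Now suppose that two points of $T$ have the same parent, say $q_0$. Then $H(x)=F_0(x)\ge|w(x)|/3$. The two points are maximizers of $x$ among $q_0,\dots,q_N$, since that condition is closed and independent of $\varepsilon$. Hence $H(x)=h\ip ex$, where $h>0$ is an average of some $h_j$. If $\ip ex\le0$ we would get $H=\ip ex=w=0$, and then $x=0$ by~\eqref{eq:H}. So $x$ lies in the chart, and by~\eqref{eq:children} the two points are $q_{j-1}$ and $q_j$ with $H=h_j$. In particular no three points of $T$ share a parent, which gives $|T|\le 6$, and $T$ has a second parent. We have $|w|\le3h_j<6\eta$, so $0<s=O(1/L)$ by~\eqref{eq:steep}, and the second parent lies in the right arc. Thus $F_R=h_j$, and $\Phi(0,w)=h_j+o(1)$ by~\eqref{eq:Phi}. So $x$ is at distance $o(1)$ from $E$.

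(c) For $x\in D_1$ and some $j$ we have
\[
\frac23|w|\ \le\ F+G\ \le\ \Bigl(\eta-\frac{\omega j^2}{16N^2}\Bigr)\ip ex+\frac{|w|}8 .
\]
If $\ip ex\le0$, this forces $\ip ex=w=0$ and $F=G=0$. That is impossible, because at $x=\pm(1,-1,0)$ one of $H,H'$ is positive. So $x$ is in the chart, and $F+G\le\eta+|w|/8$. It follows that $|w|<2\eta$ and $H\le F\le\eta$, and likewise $H'\le\eta$. By~\eqref{eq:steep} and its swap, $0<s<1$. Now~\eqref{eq:Phi} gives
\[
\Phi(s,w)+\Phi(1-s,w)\le\eta+|w|/8+o(1),
\]
so $x$ is at distance $o(1)$ from $\Delta$. Consequently the four images of $D_1$ are disjoint, and the maximizers of $x$ in $Z$ are among the $c_j$. There are at most two of them, since $\ip{c_j}x$ is a strictly concave function of $j$.

(d) At such a point $0<s=O(1/L)$ by~\eqref{eq:steep}. By the choice of $\delta$ we have $F_R\le0.81\,\eta+o(1)<H$. So $q_0$ is the only maximizer in $X_0$. The points in question form a compact set, so for small $\varepsilon$ their maximizers in $X$ are among $q_0,\dots,q_N$. Now apply~\eqref{eq:children}.

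(e) At such a point, $2\ip{c_l}x$ equals $\frac{\omega}{8N^2}(lj-l^2/2)$ plus a term independent of $l$.

(f) Let $x\in U$ have $|w|\le\omega$ and $H,H'\le9\eta/10$. Then $0<s<1$, and by symmetry we may assume $s\ge1/2$. This makes $H$ negative, so $F\le3\omega/2+o(1)$. Also $G\le\max\{3\omega/2,\,9\eta/10\}+o(1)$. Hence $F+G\le0.975\,\eta+o(1)<\eta$. That is, $\ip{c_0}x>m(x)$, and $x\notin\Sigma$.
\end{proof}

Finally we make the configuration generic. For fixed parameters, (a)--(f) survive any sufficiently small perturbation of the points of $X$, $Y$ and $Z$, if the functions $s,w,H,H',\theta^\pm$ are kept as they are. Indeed, each of them says that on a compact set of directions, certain patterns of maximizers, or membership in $D_1$ or $\Sigma$, either do not occur or imply strict inequalities. These patterns and memberships are closed conditions on the direction and the points jointly.

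Choose a generic perturbation, and let $P_N:=P(X,Y,Z)$ for the perturbed sets. No five of the defining inequalities are then tight at a point with $x\ne0$: the configurations of five vectors for which this can happen form a set of dimension at most $4+5\cdot 2<15$. So all vertices of $P_N$ other than $u$ and $v$ are simple. From here on we use only Lemma~\ref{lem:props}, so we may continue to argue by symmetry.

\section{Paths with many revisits}\label{sec:paths}

Suppose that Theorem~\ref{thm:main} fails for the polytopes $P_N$. Then, along some sequence $N\to\infty$, there are paths from $u$ to $v$ in $P_N$ that revisit only $o(N)$ facets. Deleting a closed subwalk creates no revisits, so we may assume that they meet $u$ and $v$ only at their ends. By (c), Proposition~\ref{prop:paths} applies. Let $\gamma=\gamma_N$ be the curve it describes. Together with (b) it gives:
\begin{equation}\label{eq:few}
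\gamma\text{ meets only }o(N)\text{ facets through $u$ or $v$.}
\end{equation}
When we say that a point of $\gamma$ lies in a subset of $S^2$, we refer to its direction.

\subsection{Away from the tangencies}

\begin{lemma}\label{lem:cross}
Let $\beta_N$ be arcs in $S^2$, each meeting $o(N)$ cells of $\G^+$ and $\G^-$. Suppose they converge in the Hausdorff metric to a set $\beta$ that is disjoint from the four tangencies. Then $\beta$ is a single point.
\end{lemma}

\begin{proof}
Suppose not. Then around any point of $\beta$ we can take an arbitrarily small closed disc and, after passing to a subsequence, subarcs of $\beta_N$ inside it that converge to a set $\beta'\subseteq\beta$ with more than one point. If $x_1>0$ on the disc, then by (a) the angle $\theta^+$ varies by $o(1)$ on the subarcs, so it is constant on $\beta'$. The same goes for $x_2$ and $\theta^-$.

If $\beta$ has a point with $x_1x_2\ne0$, we may assume by symmetry that the disc lies in the region $0<s<1$, $w\ne0$. Both angles are constant on $\beta'$. But in this region they determine $(s,w)$, by~\eqref{eq:theta}. This is a contradiction.

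Otherwise $\beta\subseteq\{x_1x_2=0\}$. Being connected and not a point, it has a point other than $(0,0,\pm1)$. By symmetry we may assume that $x_2>0$ on the disc, so that $\beta'\subseteq\{x_1=0,\ x_2>0\}$. On this half-circle $\theta^-$ is injective, which is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:trapped}
For large $N$, and up to $\K$, the curve $\gamma$ stays in $U$ and both its ends are central.
\end{corollary}

\begin{proof}
By (b), $\gamma$ starts at distance less than $\delta/2$ from a set $K$ among $\Delta_1,\dots,\Delta_4,E^+$. Consider the shell of directions whose distance from $K$ is between $\delta/2$ and $\delta$. It is compact and misses the tangencies. By (c) it also misses $D$, so it lies in $\Sigma$.

A subarc of $\gamma$ in the shell is both upper and lower, so by~\eqref{eq:few} it meets $o(N)$ cells. If such a subarc crossed the shell for infinitely many $N$, a limit of these subarcs would contradict Lemma~\ref{lem:cross}. So $\gamma$ stays within distance $\delta$ of $K$.

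By the swap of (b), $\gamma$ ends near $E^-$ or at a direction that is central up to $\K$. The six neighborhoods are disjoint. So $K$ is some $\Delta_i$, and both ends are central for it.
\end{proof}

\subsection{Near a tangency}

From now on $\gamma$ is as in Corollary~\ref{cor:trapped}. We use first the walls behind $A$ and $B$, and then the strips.

\begin{lemma}\label{lem:walls}
For large $N$:
\begin{enumerate}
\item No upper subarc of $\gamma$ contains both a point with $H\le5\eta/6$ and a point with $H\ge9\eta/10$. The same holds for lower subarcs and $H'$.
\item All points of $\gamma$ have $H,H'\le3\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that on an upper subarc $H$ takes all values in a subinterval of $[5\eta/6,\,3\eta/2]$ of fixed positive length. By (d) the subarc meets the facets of $\Omega(N)$ of the points $q_j$, contrary to~\eqref{eq:few}. This proves (1).

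The curve starts with $H<5\eta/6$. If it went beyond $H=3\eta/2$, it would have a subarc on which $H$ ranges over $[6\eta/5,\,3\eta/2]$. By (c) that subarc lies outside $D$, so it is upper, and we have the same contradiction. The argument for $H'$ is symmetric.
\end{proof}

Call a point of $\gamma$ an \emph{$A$-point} if it lies in $\Sigma$ and has $H\ge9\eta/10$. Call it a \emph{$B$-point} if it lies in $\Sigma$ and has $H'\ge9\eta/10$. By Lemma~\ref{lem:walls}(2) and~\eqref{eq:steep}, an $A$-point has $s=O(1/L)$ and hence $H'<0$. Likewise a $B$-point has $1-s=O(1/L)$ and $H<0$. By (f), every point of $\gamma$ in $\Sigma$ with $|w|\le\omega$ is of one of these two kinds.

\begin{lemma}\label{lem:strips}
For large $N$, all points of $\gamma$ have $|w|<\omega$.
\end{lemma}

\begin{proof}
Say that an index $j$ with $|j|<N$ is \emph{exceptional} if $\gamma$ has a point in $\Sigma$ with $w=\omega j/N$. Suppose that this is an $A$-point. It is lower, and since $L\ge N^2$, formula~\eqref{eq:theta} gives
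\[
\theta^-=\arctan(-1-\omega j/N)+O(N^{-2}).
\]
By the swap of (a), one cell of $\G^-$ contains such points for only a bounded number of indices $j$. The same is true of $B$-points and cells of $\G^+$. By~\eqref{eq:few}, there are $o(N)$ exceptional indices.

Suppose that $\gamma$ reaches $w=\omega$; the case $w=-\omega$ is the same. Both ends of $\gamma$ have $|w|<\omega/N$. So for each $0<j<N$ the curve passes through $w=\omega j/N$ both before and after that moment.

If $j$ is not exceptional, these two points have $k=1>m$. By (c) and (e), $c_j$ is their only maximizer in $Z$. So $\ip{c_j}x\le1$ defines a facet of $P_N$, and the facet contains both points. It does not contain the point with $w=\omega$, where $\ip{c_j}x<\ip{c_N}x\le1$ by (e). Thus $N-o(N)$ facets are revisited, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper points and the lower points of $\gamma$ form two non-empty closed sets that cover it. So $\gamma$ meets $\Sigma$. By Lemma~\ref{lem:strips}, its points in $\Sigma$ fall into two disjoint closed sets, the $A$-points and the $B$-points. Any subarc with no interior point in $\Sigma$ is entirely upper or entirely lower.

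The curve starts at a central direction and is upper until it first meets $\Sigma$. By Lemma~\ref{lem:walls}(1), its first point in $\Sigma$ is not an $A$-point, so it is a $B$-point. Symmetrically, its last point in $\Sigma$ is an $A$-point.

Hence some subarc goes from a $B$-point to an $A$-point with no interior point in $\Sigma$. Along it $H$ goes from a negative value to at least $9\eta/10$, so it is not upper. Along it $H'$ goes from at least $9\eta/10$ to a negative value, so it is not lower. This contradiction shows that, for some $\kappa>0$ and all large $N$, every path from $u$ to $v$ in $P_N$ revisits at least $\kappa N$ facets. The number of facets and the simplicity of the other vertices were established in Section~\ref{sec:maps}.
\end{proof}

\end{document}
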